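# Superexponentially many invariant Einstein metrics on Stiefel manifolds and classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge m$, the real and complex Stiefel manifolds $SO(n)/SO(n-m)$ and $SU(n)/SU(n-m)$ carry at least $m^{(1/4-o(1))m}$ pairwise non-homothetic invariant Einstein metrics, and $Sp(n)/Sp(n-m)$ carries at least $m^{(1/2-o(1))m}$. Here $o(1)\to0$ as $m\to\infty$, uniformly in $n$. The groups themselves are included. The metrics come from a general existence theorem, which attaches an Einstein metric to every semisimple subalgebra whose simple factors are small, however many factors it has.

## 1. Introduction

Let $G_n$ be $SO(n)$, $SU(n)$ or $Sp(n)$, according as $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and let $\mathfrak g_n$ be its Lie algebra. We study $G_n$-invariant Einstein metrics on
$$M=G_n/G_l,\qquad l=n-m,\qquad 2\le m\le n,$$
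where $G_l$ acts on the last $l$ coordinates. For $m=n$ these are left-invariant metrics on $G_n$. Two metrics are *homothetic* if, after rescaling, they are isometric by an arbitrary diffeomorphism.

### Previous results

Jensen [J] found two invariant Einstein metrics on the real ($m\ge3$) and quaternionic Stiefel manifolds. Arvanitoyeorgos, Dzhepko and Nikonorov [ADN] proved that, for $s>1$, the space $G_{sk+l}/G_l$ has at least four $G_{sk+l}\times(G_k)^s$-invariant Einstein metrics, provided $l>k\ge3$ in the real case and $l\ge k\ge1$ in the quaternionic case. By letting $k$ run over divisors of $m$, they showed that the number of invariant Einstein metrics on Stiefel manifolds is unbounded.

Arvanitoyeorgos, Sakane and Statha [ASS1–ASS4] added a bounded number of metrics on various real, complex and quaternionic families. For example, they found two non-Jensen metrics on $SO(n)/SO(n-2j)$ for $2\le j\le\frac25n-1$, and two on $Sp(n)/Sp(n-m)$ for $2\le m\le\frac34n$. Together these results give lower bounds of the order of the number of divisors of $m$, which is $m^{o(1)}$.

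On the groups, D'Atri and Ziller [DZ] gave lower bounds linear in $n$, using naturally reductive metrics. Chen, Chen and Deng [CCD] found $2(\lfloor (n-1)/3\rfloor-2)$ Einstein metrics on $SO(n)$ that are not naturally reductive. Recent constructions on $SO(n)$ and $SU(n)$ [ASS5, ASS6] give a bounded number of metrics for each of $O(n\log n)$ decompositions $n=k_1+jk$. For a non-simple transitive group, the Ledger–Obata spaces have a lower bound given by the partition function [CNN].

I know of no earlier superpolynomial lower bound on Stiefel manifolds or simple Lie groups.

### New results

Put $\kappa=1/4$ for $\mathbb F=\mathbb R,\mathbb C$, and $\kappa=1/2$ for $\mathbb F=\mathbb H$.

**Theorem A.** *For every $a<\kappa$ there is $m_0$ such that, for all $n\ge m\ge m_0$, the space $G_n/G_{n-m}$ carries at least $m^{am}$ pairwise non-homothetic $G_n$-invariant Einstein metrics. For $m=n$ they can be chosen so that none is naturally reductive.*

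There is no arithmetic condition on $m$ and no condition on $l$. Theorem A follows from the next result, in which $\mathfrak g_r$ acts on the first $r$ coordinates.

**Theorem B.** *For every $\eta\in(0,\frac12]$ there is $\varepsilon>0$ with the following property. Let $n\ge1/\varepsilon$, $2\le m\le n$ and $r=\min(m,\lfloor(1-\eta)n\rfloor)$. To every semisimple subalgebra $\mathfrak k\subset\mathfrak g_r$ whose simple ideals have dimension at most $(\varepsilon n)^2$, one can assign a $G_n\times K$-invariant Einstein metric $g_{\mathfrak k}$ on $G_n/G_{n-m}$. If $g_{\mathfrak k}$ and $g_{\mathfrak k'}$ are homothetic, then an automorphism of $\mathfrak g_n$ maps $\mathfrak k$ onto $\mathfrak k'$.*

Here $K$ is the connected subgroup with Lie algebra $\mathfrak k$, acting on the right. In particular, once $n/m$ exceeds an absolute constant, *every* semisimple subalgebra of $\mathfrak g_m$ yields an Einstein metric.

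We also obtain an improvement within the symmetry class of [ADN]. For large $s$, the restriction on $l$ disappears and "four" becomes $\exp(\mathrm{const}\cdot\sqrt s)$.

**Corollary C.** *There is $c>0$ such that the following holds for all $s\ge1/c$, all $l\ge0$, and all $k\ge3,2,1$ for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ respectively. The number of pairwise non-homothetic $G_{sk+l}\times(G_k)^s$-invariant Einstein metrics on $G_{sk+l}/G_l$ is at least the number of partitions of $\lfloor cs\rfloor$.*

I have not computed the constants $m_0,\varepsilon,c$, so the explicit low-dimensional results quoted above are not superseded.

### Method

We start from an explicit, almost Einstein metric, shrink it along $\mathfrak k$, and correct the result by Brouwer's fixed point theorem. The number of unknowns is unbounded, so all estimates are made in operator norm, with constants independent of the dimension.

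Shrinking fibres to obtain Einstein metrics goes back to [J] and [DZ], and our starting metrics are large-$n$ limits of theirs. The use of an additional symmetry group follows [ADN]. The role of intermediate subalgebras in existence theory is familiar from [BWZ].

## 2. Curvature and small subalgebras

Throughout, $n$ is large, and $\mathfrak g=\mathfrak g_n$ carries the inner product $\langle\cdot,\cdot\rangle=-B$, where $B$ is the Killing form. We write $\|\cdot\|$ for the operator norm and $\Pi_{\mathfrak s}$ for the orthogonal projection onto a subspace $\mathfrak s$. Operators on subspaces are extended by zero, and inverses are taken on the subspace. The *compression* of $S$ to $\mathfrak s$ is $\Pi_{\mathfrak s}S\Pi_{\mathfrak s}$.

Let $\mu:\mathfrak g\otimes\mathfrak g\to\mathfrak g$ be the bracket and $(e_i)$ an orthonormal basis of $\mathfrak g$. Define
$$\Phi(S,T)=\mu(S\otimes T)\mu^*=-\sum_i\operatorname{ad}(Se_i)\,T\operatorname{ad}(e_i).$$
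Up to normalization, this is Hamilton's $\#$-product [H]. It is bilinear, symmetric in $S,T$, and equivariant, and it is positive semidefinite when $S$ and $T$ are. Moreover
$$\langle\Phi(S,T)X,X'\rangle=-\operatorname{tr}(S^*\operatorname{ad}_{X'}T\operatorname{ad}_X).\tag{1}$$
In particular $\mu\mu^*=\Phi(1,1)=1$, and so
$$\|\Phi(S,T)\|\le\|S\|\,\|T\|.\tag{2}$$

Write $G=G_n$, $H=G_l$ and $\mathfrak p=\mathfrak h^\perp$. An invariant metric on $G/H$ has the form $\langle A\cdot,\cdot\rangle$, with $A$ positive definite on $\mathfrak p$ and commuting with $\operatorname{Ad}H$. Represent its Ricci tensor by an operator, also using $\langle\cdot,\cdot\rangle$. The standard formula [B, Corollary 7.38] becomes
$$4\operatorname{Ric}=\Pi_{\mathfrak p}\big(2-2\Phi(A,A^{-1})+A\Phi(A^{-1},A^{-1})A\big)\Pi_{\mathfrak p}.\tag{3}$$

For a subspace $\mathfrak s$ put
$$\delta(\mathfrak s)=\|\mu(\Pi_{\mathfrak s}\otimes1)\|=\|\Phi(\Pi_{\mathfrak s},1)\|^{1/2}.$$
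Then $\delta^2$ is subadditive on orthogonal sums. If $S$ has zero compression to $\mathfrak s^\perp$, then $S=\Pi_{\mathfrak s}S+(1-\Pi_{\mathfrak s})S\Pi_{\mathfrak s}$, and hence
$$\|\Phi(S,T)\|\le2\delta(\mathfrak s)\|S\|\,\|T\|.\tag{4}$$

For a simple subalgebra $\mathfrak s$, define $c(\mathfrak s)>0$ by $B_{\mathfrak s}=c(\mathfrak s)B|_{\mathfrak s}$. This is the eigenvalue of $\Phi(\Pi_{\mathfrak s},1)$ on $\mathfrak s$, so $c(\mathfrak s)\le\delta(\mathfrak s)^2$.

**Lemma 1.** *Suppose that $\mathfrak s\subset\mathfrak g$ is semisimple with all simple ideals of dimension at most $d^2$, or that $\dim\mathfrak s=d=1$. Then $\delta(\mathfrak s)^2\le4d/(n-2)$.*

*Proof.* Let $V$ be the defining complex representation of $\mathfrak g$, of dimension $n,n,2n$ respectively. Then $B(X,X')=b\operatorname{tr}_V(XX')$ with $b=n-2,\ 2n,\ 2n+2$. Let $(e_i)$ be an orthonormal basis of $\mathfrak s$ adapted to its ideals, and put $\Omega=-\sum e_i^2$ on $V$. In the Hilbert–Schmidt norm,
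$$\sum_i|[e_i,X]|^2\le2\sum_i\big(|e_iX|^2+|Xe_i|^2\big)\le4\|\Omega\|\,|X|^2.$$
So it suffices to show $\|\Omega\|\le d/b$. If $\dim\mathfrak s=1$, this follows from $\operatorname{tr}\Omega=1/b$.

Otherwise, let $W\subset V$ be a nontrivial irreducible $\mathfrak s$-submodule, and let $\mathfrak s_1,\dots,\mathfrak s_t$ be the simple ideals acting nontrivially on it. Then $W=W_1\otimes\dots\otimes W_t$, where $\dim W_j\ge2$ and
$$\dim\mathfrak s_j\le\min\big(d^2,(\dim W_j)^2\big)\le d\dim W_j.$$
The operator $\Omega$ is scalar on $W$, and $-\operatorname{tr}_We_i^2\le1/b$. The scalar is therefore at most
$$\frac1b\sum_{j=1}^t\frac{\dim\mathfrak s_j}{\dim W}\le\frac db\,t\,2^{1-t}\le\frac db.\qquad\blacksquare$$

In particular, $\delta(\mathfrak g_j)^2\le8j/(n-2)$ for a standard block $\mathfrak g_j\subset\mathfrak g$.

## 3. A uniformly nondegenerate starting metric

Fix $\sigma_0\in(0,\frac12]$. **In Sections 3–5, all implied constants depend only on $\sigma_0$.**

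Split the coordinates into two blocks of sizes $p\ge2$ and $q$, and put $\tau=p/n$ and $\sigma=q/n=1-\tau$. Then
$$\mathfrak g=\mathfrak a\oplus\mathfrak z\oplus\mathfrak b\oplus\mathfrak v,\qquad\mathfrak a=\mathfrak g_p,\quad\mathfrak b=\mathfrak g_q,\quad\mathfrak v=\mathbb F^{p\times q}.$$
Here $\mathfrak z$ is the one-dimensional centre of $\mathfrak s(\mathfrak u(p)\oplus\mathfrak u(q))$ if $\mathbb F=\mathbb C$, and is zero otherwise. We consider two cases.

* **Case I:** $\sigma\ge\sigma_0$. Put $\mathfrak p_0=\mathfrak b^\perp$, $x=1+\sqrt\sigma$ and $y=0$.
* **Case II:** $\sigma_0\le\sigma\le\frac12$. Put $\mathfrak p_0=\mathfrak g$, $w=\sqrt{\sigma\tau}$, $x=\tau/(1+w)$ and $y=\sigma/(1+w)$.

In Case I, all terms below that contain a power of $y$, and all $\mathfrak b$-components, are to be omitted. Define $\Lambda$ by the first equality in
$$\Lambda=2-\tau x-\sigma y=\frac\tau x+\sigma x=\frac\sigma y+\tau y.\tag{5}$$
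The other equalities follow by substitution, the last one in Case II only. We have $\frac12\le\Lambda\le2$. In Case II,
$$1-x\ge\sigma,\qquad y\le\tfrac12,\qquad\Lambda=1+w+\frac{w^2}{1+w}.\tag{6}$$

Our starting metric on $\mathfrak p_0$ is
$$A_0=x\Pi_{\mathfrak a}+\Lambda\Pi_{\mathfrak z}+y\Pi_{\mathfrak b}+\Pi_{\mathfrak v}.$$
Both $A_0$ and $P_0=A_0^{-1}$ are $O(1)$.

Let $\mathcal S$ be the space of symmetric operators on $\mathfrak p_0$ commuting with $\operatorname{Ad}G_q$. For positive definite $A\in\mathcal S$ put
$$E(A)=\Pi_{\mathfrak p_0}\big(2-2\Phi(A,A^{-1})+A\Phi(A^{-1},A^{-1})A-\Lambda A\big)\Pi_{\mathfrak p_0}.$$
Put $N_0=\Phi(P_0,P_0)$. The derivative $L:\mathcal S\to\mathcal S$ of $E$ at $A_0$ sends $h$ to the compression to $\mathfrak p_0$ of
$$-2\Phi(h,P_0)+2\Phi(A_0,P_0hP_0)-2A_0\Phi(P_0hP_0,P_0)A_0+hN_0A_0+A_0N_0h-\Lambda h.\tag{7}$$
By (2) and the Neumann series, $Lh=O(\|h\|)$ and, for small $\|h\|$,
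$$E(A_0+h)=E(A_0)+Lh+O(\|h\|^2).\tag{8}$$

**Lemma 2.** *If $n$ is sufficiently large in terms of $\sigma_0$, then $E(A_0)=O(n^{-1/2})$, and $\|h\|=O(\|Lh\|)$ for all $h\in\mathcal S$. In particular, $L$ is invertible.*

*Proof.* We write $\approx$ for equality up to $O(n^{-1/2})$, multiplied by the norm of the argument in linear expressions.

**Step 1: products.** As a $G_q$-module, $\mathfrak a\oplus\mathfrak z$ is trivial, $\mathfrak b$ is adjoint, and $\mathfrak v$ is a sum of $p$ copies of $\mathbb F^q$. So each $h\in\mathcal S$ is uniquely a sum
$$h=S+Z+\beta\Pi_{\mathfrak b}+h_{\mathfrak z}.$$
Here $S\in\operatorname{Sym}(\mathfrak a)$, $Z$ is a Hermitian $p\times p$ matrix acting on $\mathfrak v$ by left multiplication, and $h_{\mathfrak z}\in\operatorname{Sym}(\mathfrak a\oplus\mathfrak z)$ has zero compression to $\mathfrak a$. In Case I, $\beta=0$. By (4) and Lemma 1, $\Phi(h_{\mathfrak z},T)\approx0$ and $\Phi(\Pi_{\mathfrak z},T)\approx0$ for bounded $T$.

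Let $(e_i)$ be an orthonormal basis of $\mathfrak a$, viewed as $p\times p$ matrices. Put
$$\Psi(S)=\Phi(S,\Pi_{\mathfrak a})\in\operatorname{Sym}(\mathfrak a),\qquad\rho(S)=\Phi(S,\Pi_{\mathfrak v})=-\sum_i(Se_i)e_i.$$
Thus $\rho(S)$ is a Hermitian matrix acting on $\mathfrak v$. By (2), $\Psi$ and $\rho$ have norm at most $1$. Put $\bar Z=\operatorname{tr}Z/p$. Define $\widehat Z\in\operatorname{Sym}(\mathfrak a)$ by $\widehat Z(X)=\frac12(ZX+XZ)$, with the trace part removed if $\mathbb F=\mathbb C$.

Using the standard bases and diagonal $Z$, one finds
$$-\sum_ie_iZe_i=\frac{\operatorname{tr}Z-Z}{2(n-2)},\qquad\frac{\operatorname{tr}Z-Z/p}{2n},\qquad\frac{\operatorname{tr}Z+Z/2}{2(n+1)}\tag{9}$$
for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ respectively. Also $\Psi(\Pi_{\mathfrak a})=c_{\mathfrak a}\Pi_{\mathfrak a}$, with $c_{\mathfrak a}=\frac{p-2}{n-2},\frac pn,\frac{p+1}{n+1}$. These formulas and their analogues for $\mathfrak b$ give
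$$\Phi(\Pi_{\mathfrak a},\Pi_{\mathfrak a})\approx\tau\Pi_{\mathfrak a},\qquad\Phi(\Pi_{\mathfrak b},\Pi_{\mathfrak b})\approx\sigma\Pi_{\mathfrak b},\qquad\Phi(S,\Pi_{\mathfrak b})=0,$$
$$\Phi(\Pi_{\mathfrak a},Z)\approx\tfrac\tau2\bar Z\,\Pi_{\mathfrak v},\qquad\Phi(\Pi_{\mathfrak b},Z)\approx\tfrac\sigma2Z.$$

The operator $\Phi(\Pi_{\mathfrak v},Z)$ is supported on $\mathfrak v^\perp$, where its quadratic form is $-\operatorname{tr}_{\mathfrak v}(Z\operatorname{ad}_X^2)$, by (1). Its compressions to $\mathfrak a$ and $\mathfrak b$ are therefore fixed multiples of $\widehat Z$ and $\bar Z$. Taking $Z=1$ shows that they are $\approx\sigma\widehat Z$ and $\approx\tau\bar Z$.

It follows that $N_0$ is scalar on each of $\mathfrak a,\mathfrak z,\mathfrak b,\mathfrak v$, with approximate values
$$\frac\tau{x^2}+\sigma=\frac\Lambda x,\qquad1,\qquad\frac\sigma{y^2}+\tau=\frac\Lambda y,\qquad\frac\tau x+\frac\sigma y.\tag{10}$$
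The corresponding approximate values of $E(A_0)$ are
$$\tau+\sigma x^2-\Lambda x,\qquad0,\qquad\sigma+\tau y^2-\Lambda y,\qquad2-\tau x-\sigma y-\Lambda.$$
They vanish by (5). This proves the first assertion.

**Step 2: the linearization.** Substitution into (7) gives $Lh_{\mathfrak z}\approx\Lambda h_{\mathfrak z}$. It also shows that the compressions of $Lh$ to $\mathfrak a,\mathfrak v,\mathfrak b$ are approximately
$$\begin{aligned}
\ell_{\mathfrak a}&=\Lambda S-\tfrac2x\Psi(S)-2\sigma x^2\widehat Z,\\
\ell_{\mathfrak v}&=-2\rho(S)+\big(\tfrac{2\tau}x+\sigma y-\Lambda\big)Z+\tau\big(x-\tfrac2x\big)\bar Z-\sigma\beta,\\
\ell_{\mathfrak b}&=(2\tau y-\Lambda)\beta-2\tau y^2\bar Z.
\end{aligned}\tag{11}$$
It suffices to prove
$$\|S\|+\|Z\|+|\beta|=O\big(\|\ell_{\mathfrak a}\|+\|\ell_{\mathfrak v}\|+|\ell_{\mathfrak b}|\big).\tag{12}$$
Indeed, (12) bounds $h-h_{\mathfrak z}$ by $O(\|Lh\|+n^{-1/2}\|h\|)$. The relation $\Lambda h_{\mathfrak z}\approx Lh-L(h-h_{\mathfrak z})$ then gives the same bound for $h_{\mathfrak z}$, and the error term is absorbed for large $n$.

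Suppose first that $\tau<\frac12$, so that we are in Case I. Since $\delta(\mathfrak a)=O(\sqrt\tau)$, we have $\ell_{\mathfrak a}=\Lambda S-2\sigma x^2\widehat Z$ and $\ell_{\mathfrak v}=-\Lambda Z$ up to $O(\sqrt\tau)(\|S\|+\|Z\|)$. This system is triangular, so (12) holds whenever $\tau\le\tau_0$, for a suitable constant $\tau_0>0$. From now on assume $\tau\ge\tau_0$. Then $p$ is large.

**Step 3: decomposition.** The symmetric square of the adjoint representation has the classical decomposition into inequivalent irreducibles
$$\operatorname{Sym}(\mathfrak a)=\mathbb R\Pi_{\mathfrak a}\oplus W_0\oplus W_1\oplus W_2,$$
where $W_0$ is isomorphic to the space of traceless Hermitian matrices. The Casimir operator of $\mathfrak a$ on $\operatorname{Sym}(\mathfrak a)$ is
$$S\mapsto-\sum_i[\operatorname{ad}e_i,[\operatorname{ad}e_i,S]]=2c_{\mathfrak a}S-2\Psi(S).$$
The usual formula for Casimir eigenvalues gives the following table. Each entry lists the highest weight and the eigenvalue of $\Psi/c_{\mathfrak a}$.

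| $\mathfrak a$ | $W_0$ | $W_1$ | $W_2$ |
|---|---|---|---|
| $\mathfrak{so}(p)$ | $(2)$: $\frac{p-4}{2(p-2)}$ | $(2,2)$: $-\frac1{p-2}$ | $(1,1,1,1)$: $\frac2{p-2}$ |
| $\mathfrak{su}(p)$ | $(1,0,\dots,0,-1)$: $\frac12$ | $(2,0,\dots,0,-2)$: $-\frac1p$ | $(1,1,0,\dots,0,-1,-1)$: $\frac1p$ |
| $\mathfrak{sp}(p)$ | $(1,1)$: $\frac{p+2}{2(p+1)}$ | $(4)$: $-\frac1{p+1}$ | $(2,2)$: $\frac1{2(p+1)}$ |

By (9), $\rho(\Pi_{\mathfrak a})\approx\tau/2$, and $\rho(\widehat F)\approx\frac\tau4F$ for traceless Hermitian $F$. (For $\mathbb F=\mathbb C$, the trace correction in $\widehat F$ contributes only $-F/(2np)$.) By Schur's lemma, $\rho$ vanishes on $W_1\oplus W_2$. So we can write
$$S=\alpha\Pi_{\mathfrak a}+\widehat F+S',\qquad Z=\zeta+Z',$$
with $F,Z'$ traceless and $S'\in W_1\oplus W_2$. Applying $\rho$ gives $|\alpha|+\|F\|=O(\|S\|)$. Thus the projections onto these summands are bounded in operator norm. The system (11) is $G_p$-equivariant, so it is enough to prove (12) on each of the following three blocks.

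**The block $S'$.** On $W_1\oplus W_2$ we have $\Psi^2=(\psi_1+\psi_2)\Psi-\psi_1\psi_2$, where the eigenvalues $\psi_1,\psi_2$ are $O(1/n)$. Since $\Psi$ has norm at most $1$, we get $\Psi^2S'\approx0$. Hence
$$\big(\Lambda+\tfrac2x\Psi\big)\big(\Lambda-\tfrac2x\Psi\big)S'\approx\Lambda^2S',$$
which gives the required bound.

**The block $(F,Z')$.** Its matrix is approximately
$$\begin{pmatrix}\sigma x&-2\sigma x^2\\-\tau/2&2\tau/x+\sigma y-\Lambda\end{pmatrix}.$$
By (5), the determinant is $2\sigma x(1-x)$. This is bounded away from zero in both cases.

**The block $(\alpha,\zeta,\beta)$.** Put $\alpha'=\alpha-x\zeta$ and $\beta'=\beta-y\zeta$. By (5) and (11),
$$\begin{aligned}
\ell_{\mathfrak v}&\approx-\Lambda\zeta-\tau\alpha'-\sigma\beta',\\
\ell_{\mathfrak a}-x\ell_{\mathfrak v}&\approx(2x-2+\sigma y)\alpha'+\sigma x\beta',\\
\ell_{\mathfrak b}-y\ell_{\mathfrak v}&\approx\tau y\alpha'+(2y-2+\tau x)\beta'.
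\end{aligned}$$
In Case I, the last line and $\beta'$ are absent, and $2x-2=2\sqrt\sigma$. In Case II, the last two lines have determinant $2w(1+2w)/(1+w)$. Both quantities are bounded away from zero. This proves (12). $\blacksquare$

## 4. Shrinking along a subalgebra

Let $\varepsilon>0$ be sufficiently small in terms of $\sigma_0$, and let $n\ge1/\varepsilon$. We make the following assumptions.

* In Case I, $H=G_q$. In Case II, $H=G_l$ is a standard block in $G_p$ with $0\le l\le\varepsilon n$.
* $\mathfrak k=\bigoplus_j\mathfrak k_j\subset\mathfrak a$ is semisimple, is orthogonal to $\mathfrak h$, and commutes with $\mathfrak h$. Its simple ideals $\mathfrak k_j$ have dimension at most $(\varepsilon n)^2$.

Write $\mathfrak g=\mathfrak h\oplus\mathfrak k\oplus\mathfrak m$ orthogonally. Then $\mathfrak p_0=\mathfrak s\oplus\mathfrak m$, where $\mathfrak s=\mathfrak k$ in Case I and $\mathfrak s=\mathfrak h\oplus\mathfrak k$ in Case II. In both cases $\mathfrak s\subset\mathfrak a$, so $A_0$ and $N_0$ commute with $\Pi_{\mathfrak m}$. Put $c_j=c(\mathfrak k_j)$ and $\mathbf c=\sum c_j\Pi_{\mathfrak k_j}$. Lemma 1 gives
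$$\delta(\mathfrak s)=O(\sqrt\varepsilon),\qquad\mathbf c=O(\varepsilon).\tag{13}$$

Let $\Gamma$ be the subgroup of $G_p\times G_q$ that normalizes both $\mathfrak h$ and $\mathfrak k$. It contains $H$, $K$ and $G_q$. Let $\mathcal B$ be the set of $\Gamma$-equivariant triples $(h,\theta,Y)$, where
$$h\in\mathcal S,\qquad\theta:\mathfrak m\to\mathfrak k,\qquad Y=\sum_j\lambda_j\Pi_{\mathfrak k_j},$$
that satisfy
$$\|h\|\le\varepsilon^{1/4},\qquad\|\theta\|\le1,\qquad c_j/\Lambda\le\lambda_j\le2c_j/\Lambda.$$
This set is nonempty, compact and convex. Each triple defines an $\operatorname{Ad}\Gamma$-invariant metric on $\mathfrak p=\mathfrak k\oplus\mathfrak m$ by
$$A=D+\omega^*Y\omega,\qquad D=\Pi_{\mathfrak m}(A_0+h)\Pi_{\mathfrak m},\qquad\omega=\Pi_{\mathfrak k}+\theta.\tag{14}$$
The term $\theta$ is included because $\mathfrak m$ may contain copies of the modules $\mathfrak k_j$.

**Proposition 3.** *Some triple in $\mathcal B$ defines an Einstein metric on $G/H$ with Einstein constant $\Lambda/4$.*

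*Proof.* Put $\mathcal E=4\operatorname{Ric}-\Lambda A$. Although $A^{-1}$ is large, its large part cancels exactly in $\mathcal E$, as we show first.

**Step 1: exact formulas.** Put
$$U=Y^{-1},\qquad J=\Pi_{\mathfrak m}-\theta,\qquad R=JD^{-1}J^*,\qquad N=\Phi(R,R).$$
Then $R$ and $N$ are positive semidefinite and $O(1)$. We have $AU=\omega^*$, and $AR=J^*$ because $\omega J=0$. Since $\omega^*+J^*=\Pi_{\mathfrak p}$, it follows that $A^{-1}=U+R$.

Put $C=\Phi(U,1)$. This is a linear combination of the Casimir operators of the $\mathfrak k_j$, and $CY=\mathbf c$. If $T$ commutes with $\operatorname{ad}\mathfrak k$, then $\Phi(U,T)=CT=TC$. Therefore
$$\Phi(A,A^{-1})=CA+\Phi(A,R),\qquad\Phi(A^{-1},A^{-1})=2CA^{-1}-CU+N.$$
Since $AUA=\omega^*Y\omega$, we get
$$A\Phi(A^{-1},A^{-1})A=2CA-\omega^*\mathbf c\,\omega+ANA.\tag{15}$$
The terms $CA$ cancel in (3), leaving
$$\mathcal E=\Pi_{\mathfrak p}\big(2-2\Phi(A,R)+ANA-\omega^*\mathbf c\,\omega-\Lambda A\big)\Pi_{\mathfrak p}.\tag{16}$$

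For $X\in\mathfrak k$, the operator $\operatorname{ad}_X$ commutes with $A$ and has image in $\mathfrak p$. So (1) gives $\Phi(A,A^{-1})X=X$. Using (3), (15) and $A\Pi_{\mathfrak k}=\omega^*Y$, we obtain
$$\mathcal E\,\Pi_{\mathfrak k}=\omega^*\big(\mathbf c+Y\omega N\omega^*Y-\Lambda Y\big)+DN\omega^*Y.\tag{17}$$
As $\mathcal E$ is symmetric, it vanishes provided that
$$\Pi_{\mathfrak m}\mathcal E\Pi_{\mathfrak m}=0,\qquad\Pi_{\mathfrak m}N\omega^*=0,\qquad\Lambda Y=\mathbf c+Y\omega N\omega^*Y.\tag{18}$$
We construct a continuous map $(h,\theta,Y)\mapsto(h^+,\theta^+,Y^+)$ of $\mathcal B$ into itself whose fixed points solve (18).

**Step 2: the first equation.** Put $\widetilde A=A_0+\Pi_{\mathfrak m}h\Pi_{\mathfrak m}=D+x\Pi_{\mathfrak s}$. The compression of $R-\widetilde A^{-1}$ to $\mathfrak s^\perp$ is zero, and that of $A-\widetilde A$ is $\theta^*Y\theta=O(\varepsilon)$. By (2), (4) and (13),
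$$\Phi(A,R)=\Phi(\widetilde A,\widetilde A^{-1})+O(\sqrt\varepsilon),\qquad N=\Phi(\widetilde A^{-1},\widetilde A^{-1})+O(\sqrt\varepsilon).\tag{19}$$
Also $\Pi_{\mathfrak m}A=\Pi_{\mathfrak m}\widetilde A+O(\varepsilon)$. So (16), (8) and Lemma 2 give
$$\Pi_{\mathfrak m}\mathcal E\Pi_{\mathfrak m}=\Pi_{\mathfrak m}E(\widetilde A)\Pi_{\mathfrak m}+O(\sqrt\varepsilon)=\Pi_{\mathfrak m}\,L(\Pi_{\mathfrak m}h\Pi_{\mathfrak m})\,\Pi_{\mathfrak m}+O(\sqrt\varepsilon).$$

Now apply (7) to $h-\Pi_{\mathfrak m}h\Pi_{\mathfrak m}$. The first three terms are $O(\sqrt\varepsilon)$ by (4), and the last three have zero compression to $\mathfrak m$. Hence
$$\Pi_{\mathfrak m}(Lh-\mathcal E)\Pi_{\mathfrak m}=O(\sqrt\varepsilon).$$
Define
$$h^+=L^{-1}\big(\Pi_{\mathfrak m}(Lh-\mathcal E)\Pi_{\mathfrak m}\big).$$
By Lemma 2, $\|h^+\|=O(\sqrt\varepsilon)\le\varepsilon^{1/4}$. If $h^+=h$, then applying $L$ and compressing to $\mathfrak m$ gives the first equation of (18).

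**Step 3: the second equation.** Let $\mathfrak m_0=\mathfrak m\cap(\mathfrak a\oplus\mathfrak z)$, and let $N_1$ be the compression of $N$ to $\mathfrak m_0$. By $G_q$-equivariance, $\theta^*$ takes values in $\mathfrak m_0$, and $N$ preserves $\mathfrak a\oplus\mathfrak z$. The second equation of (18) thus reads
$$\Pi_{\mathfrak m_0}N\Pi_{\mathfrak k}+N_1\theta^*=0.$$
By (19), $N=N_0+O(\varepsilon^{1/4})$. By (10), $N_0$ acts on $\mathfrak a$ and on $\mathfrak z$ by positive scalars bounded away from zero. So $N_1^{-1}=O(1)$ and $\Pi_{\mathfrak m_0}N\Pi_{\mathfrak k}=O(\varepsilon^{1/4})$. Define
$$(\theta^+)^*=-N_1^{-1}\Pi_{\mathfrak m_0}N\Pi_{\mathfrak k}.$$
Then $\|\theta^+\|\le1$.

**Step 4: the third equation.** Define
$$Y^+=\Lambda^{-1}\big(\mathbf c+Y\omega N\omega^*Y\big).$$
The operator $\omega N\omega^*$ on $\mathfrak k$ is positive semidefinite and commutes with $\operatorname{ad}\mathfrak k$. It therefore acts on $\mathfrak k_j$ by a scalar $\nu_j\ge0$, with $\nu_j=O(1)$. By (13), $0\le\lambda_j^2\nu_j=O(\varepsilon)c_j\le c_j$. Hence $c_j/\Lambda\le\lambda_j^+\le2c_j/\Lambda$.

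All these operations are continuous on $\mathcal B$. They preserve $\Gamma$-equivariance, since $L$ commutes with the action of $G_p\times G_q$. Brouwer's theorem gives a fixed point, and it solves (18). $\blacksquare$

## 5. Distinguishing the metrics

We keep the assumptions of Section 4. Let $\gamma$ be half the least eigenvalue of $A_0$ on $\mathfrak p_0$. It is bounded below in terms of $\sigma_0$ and does not depend on $\mathfrak k$.

For a metric $A$ of the form (14), consider the subalgebra
$$\mathfrak l=\{X\in\mathfrak p:\ [X,\mathfrak h]=0,\ [\operatorname{ad}_X,A]=0\}.$$
It contains $\mathfrak k$. The compression of $A$ to $\mathfrak l$ commutes with $\operatorname{ad}\mathfrak l$, so its eigenspaces in $\mathfrak l$ are ideals of $\mathfrak l$. Let $\mathfrak e$ be the sum of those with eigenvalue less than $\gamma$.

**Lemma 4.** *For small $\varepsilon$, we have $\mathfrak e=\mathfrak k$.*

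*Proof.* For $X\in\mathfrak m$ we have $\langle AX,X\rangle\ge\langle DX,X\rangle\ge\gamma|X|^2$. So $\mathfrak e\cap\mathfrak m=0$, and $\dim\mathfrak e\le\dim\mathfrak k$.

The projection $\pi$ of $\mathfrak l$ onto the ideal orthogonal to $\mathfrak e$ is a homomorphism. Suppose it is nonzero, hence injective, on some $\mathfrak k_j$. For $0\ne X\in\mathfrak k_j$,
$$\gamma|\pi X|^2\le\langle AX,X\rangle=\lambda_j|X|^2\le-\tfrac2\Lambda B_{\mathfrak k_j}(X,X)=\tfrac2\Lambda\,c(\pi\mathfrak k_j)\,|\pi X|^2.$$
But $c(\pi\mathfrak k_j)=O(\varepsilon)$ by Lemma 1, a contradiction. Thus $\mathfrak k\subset\mathfrak e$. $\blacksquare$

To handle arbitrary isometries we use Onishchik's classification [O]. *If a compact simple Lie algebra of rank greater than $8$ is the sum of two proper subalgebras, then, up to the order of the summands, the isomorphism types are among the following.*

| algebra | first summand | second summand | intersection |
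|---|---|---|---|
| $\mathfrak{su}(2j)$ | $\mathfrak{su}(2j-1)\oplus\mathfrak c$ | $\mathfrak{sp}(j)$ | $\mathfrak{sp}(j-1)\oplus\mathfrak c$ |
| $\mathfrak{so}(2j)$ | $\mathfrak{so}(2j-1)$ | $\mathfrak{su}(j)\oplus\mathfrak c$ | $\mathfrak{su}(j-1)\oplus\mathfrak c$ |
| $\mathfrak{so}(4j)$ | $\mathfrak{so}(4j-1)$ | $\mathfrak{sp}(j)\oplus\mathfrak c$ | $\mathfrak{sp}(j-1)\oplus\mathfrak c$ |

Here $\mathfrak c$ is $0$ or $\mathbb R$, and may also be $\mathfrak{sp}(1)$ in the last row. The next lemma belongs to Onishchik's theory of extensions of transitive actions. We derive it from the table for completeness.

**Lemma 5.** *Let $n$ be large and $l\le n-2$. For every invariant metric on $G_n/G_l$, the algebra $\mathfrak g$ is an ideal in the Lie algebra $\mathfrak i$ of Killing fields.*

*Proof.* Let $\mathfrak u_1,\dots,\mathfrak u_t$ be the simple ideals of the compact Lie algebra $\mathfrak i$ to which $\mathfrak g$ projects nontrivially. Let $\pi_i$ be the projections, and put $\mathfrak u=\bigoplus\mathfrak u_i\supset\mathfrak g$. Let $\mathfrak j\subset\mathfrak u$ be the isotropy algebra at the origin. Then $\mathfrak u=\mathfrak g+\mathfrak j$ and $\mathfrak g\cap\mathfrak j=\mathfrak h$. By effectiveness, $\mathfrak j$ contains no $\mathfrak u_i$.

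We first show that each $\mathfrak j_i=\pi_i\mathfrak j$ is proper in $\mathfrak u_i$. Suppose $\mathfrak j_1=\mathfrak u_1$. Write $\mathfrak j=\mathfrak j'\oplus\mathfrak j''$ as a sum of ideals, with $\mathfrak j''=\mathfrak j\cap\ker\pi_1$ and $\mathfrak j'\cong\mathfrak u_1$. Since $\mathfrak j'\ne\mathfrak u_1$, we may assume $\pi_2\mathfrak j'\ne0$. Projecting to $\mathfrak u_1\oplus\mathfrak u_2$ gives
$$\dim\mathfrak u_1+\dim\mathfrak u_2\le\dim\mathfrak g+\dim(\pi_2\mathfrak j'\oplus\pi_2\mathfrak j'')\le\dim\mathfrak u_1+\dim\mathfrak u_2.$$
So equality holds, and simplicity of $\mathfrak u_2$ forces $\pi_2\mathfrak j''=0$. The images of $\mathfrak g$ and $\mathfrak j'$ are then graphs of isomorphisms $\mathfrak u_1\to\mathfrak u_2$ that meet only in $0$. This is impossible, because every automorphism of a compact simple Lie algebra has a nonzero fixed vector [BM].

Put $\mathfrak f_i=\mathfrak g\cap\pi_i^{-1}(\mathfrak j_i)$. The map $\mathfrak g\to\bigoplus\mathfrak u_i/\mathfrak j_i$ is onto. Hence each $\mathfrak f_i$ is proper in $\mathfrak g$, and $\mathfrak g=\mathfrak f_i+\mathfrak f_k$ for $i\ne k$. In every such pair, one algebra is a first summand and the other a second summand in the table. For given $\mathfrak g$ no algebra is of both kinds, so $t\le2$.

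Suppose $t=2$, with $\mathfrak f_1$ a first summand. Then $\mathfrak g$ is $\mathfrak{so}(n)$ or $\mathfrak{su}(n)$, with $n$ even. If $\pi_i\mathfrak g=\mathfrak u_i$, then $\mathfrak j_i\cong\mathfrak f_i$. Otherwise $\mathfrak u_i=\pi_i\mathfrak g+\mathfrak j_i$ occurs in the table, with intersection isomorphic to $\mathfrak f_i$. This forces $\mathfrak g=\mathfrak{su}(n)$, $i=1$ and $\mathfrak j_1\cong\mathfrak{so}(2n-1)$.

In all cases, $\mathfrak j_1$ and $\mathfrak j_2$ have no common nonzero quotient. Goursat's lemma gives $\mathfrak j=\mathfrak j_1\oplus\mathfrak j_2$, so $\mathfrak h=\mathfrak f_1\cap\mathfrak f_2$. By the table, this intersection has a large simple ideal from a different classical family than $\mathfrak g$. This contradicts $\mathfrak h=\mathfrak g_l$.

So $t=1$. If $\mathfrak u\ne\mathfrak g$, then $\mathfrak u=\mathfrak g+\mathfrak j$ occurs in the table, with a summand $\mathfrak g_n$ and intersection $\mathfrak g_l$. This requires $l=n-1$, which is excluded. $\blacksquare$

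**Proposition 6.** *Fix $H$ and the splitting $n=p+q$. If the metrics of Proposition 3 for $\mathfrak k$ and $\mathfrak k'$ are homothetic, then an automorphism of $\mathfrak g$ maps $\mathfrak k$ onto $\mathfrak k'$.*

*Proof.* The two metrics $A,A'$ have the same positive Einstein constant, so they are isometric. By homogeneity, there is an isometry $f$ fixing the origin.

For either metric, $\mathfrak g$ is an ideal of $\mathfrak i$ by Lemma 5. The complementary ideal consists of $G$-invariant vector fields, so its dimension is at most $\dim M$. It can contain a copy of $\mathfrak g$ only if $\mathfrak h=0$ and the metric is bi-invariant. But if $\mathfrak h=0$, we are in Case II, where the metric is close to $1$ on $\mathfrak v$ and close to $y\le\frac12$ on $\mathfrak b$. So $\mathfrak g$ is the only ideal of $\mathfrak i$ isomorphic to $\mathfrak g$.

Therefore $f$ induces an automorphism $\varphi$ of $\mathfrak g$. It preserves $\mathfrak h$ and $B$, and satisfies $A'=\varphi A\varphi^{-1}$. It thus maps the algebras $\mathfrak l,\mathfrak e$ of $A$ to those of $A'$. Lemma 4 gives $\varphi(\mathfrak k)=\mathfrak k'$. $\blacksquare$

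**Lemma 7.** *If $\mathfrak h=0$ and $\mathfrak k\ne0$, the metric (14) is not naturally reductive.*

*Proof.* By [DZ, Theorem 3], if a left-invariant metric $A$ on a compact simple group is naturally reductive, then there is a subalgebra $\mathfrak q$ such that $A$ commutes with $\operatorname{ad}\mathfrak q$ and is scalar on $\mathfrak q^\perp$. Suppose such a $\mathfrak q$ exists.

We are in Case II. The operator $A$ preserves $\mathfrak v$, and its spectrum there is close to $1$. Its spectrum on $\mathfrak v^\perp$ is close to $\{0,x,y,\Lambda\}$. By (6), the two spectra are disjoint for small $\varepsilon$. So $\mathfrak q^\perp$ lies in $\mathfrak v$ or in $\mathfrak v^\perp$. Since $\mathfrak v$ generates $\mathfrak g$, in both cases $\mathfrak q\supset\mathfrak a$.

The compression of $A$ to the simple algebra $\mathfrak a$ is then scalar. But it is close to $0$ on $\mathfrak k$ and close to $x\ge\frac13$ on $\mathfrak a\cap\mathfrak k^\perp$. The latter space is nonzero because $p\ge n/2$. This is a contradiction. $\blacksquare$

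## 6. Proofs of the main results

**Proof of Theorem B.** Choose $\varepsilon_1\le\eta/4$ small enough for Sections 4 and 5 with $\sigma_0=\eta/4$. Then choose $\varepsilon\le\varepsilon_1$ small enough for those sections with $\sigma_0=\varepsilon_1$.

If $l\ge\varepsilon_1n$, use Case I with $p=m$, $q=l$ and the parameter $\varepsilon$.

If $l<\varepsilon_1n$, fix any integer $q\in[\eta n/4,\eta n/2]$. Then $r+q+l\le n$, that is, $r\le m-q$. Let $G_q$ act on the coordinates $m-q+1,\dots,m$, and $G_p$ on all the others. Then $\mathfrak k$ and $\mathfrak h$ act on disjoint sets of coordinates in the $p$-block, and Case II applies with the parameter $\varepsilon_1$.

In both cases the splitting does not depend on $\mathfrak k$. Propositions 3 and 6 give the theorem. $\blacksquare$

**Proof of Theorem A.** Put $u=2$ for $\mathbb F=\mathbb R,\mathbb C$ and $u=3$ for $\mathbb F=\mathbb H$, so that $\kappa=(u-1)/4$. The algebra $\mathfrak g_4$ contains a copy of $\mathfrak{su}(2)^u$ that acts on the defining complex representation as $(\mathbb C^2)^{\otimes u}$. For $\mathbb R$ and $\mathbb C$ this copy is $\mathfrak{so}(4)$. For $\mathbb H$ it is $\mathfrak{so}(4)\oplus\mathfrak{sp}(1)$, where $\mathfrak{sp}(1)$ consists of the imaginary scalar matrices.

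Choose $\eta$ with $(1-\eta)\kappa>a$, and let $\varepsilon,r$ be as in Theorem B. Put
$$f=\lfloor r/4\rfloor,\qquad v=\lfloor f/\log f\rfloor.$$
Let $\mathcal H$ be a $u$-uniform hypergraph on $\{1,\dots,v\}$ with $f$ distinct edges. Give each edge its own block of four coordinates among the first $r$. Let $\mathfrak{su}(2)^v$ act on that block through the $u$ factors indexed by the edge. The image is a semisimple subalgebra $\mathfrak k_{\mathcal H}\subset\mathfrak g_r$. Its simple ideals have dimension $3$, so Theorem B applies when $m$ is large, for every $n\ge m$.

The simple ideals of $\mathfrak k_{\mathcal H}$ correspond to the non-isolated vertices of $\mathcal H$. The nontrivial irreducible $\mathfrak k_{\mathcal H}$-summands of the defining representation $V$ correspond to the edges. A vertex lies in an edge exactly when the ideal acts nontrivially on the summand.

For $n>8$, every automorphism of $\mathfrak g_n$ takes $V$ to $V$ or to its dual, and all representations of $\mathfrak{su}(2)^v$ are self-dual. So, by Theorem B, non-isomorphic hypergraphs give non-homothetic metrics.

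The number of isomorphism classes is at least
$$\frac1{v!}\binom{\binom vu}{f}\ \ge\ v^{-v}\left(\frac1f\binom vu\right)^{f}.$$
Since $v\log v\le f$ and $\log v\sim\log f$, the logarithm of the right side is
$$(u-1-o(1))f\log f=(\kappa-o(1))\,r\log r.$$
As $r\ge\lfloor(1-\eta)m\rfloor$, this exceeds $am\log m$ for large $m$, uniformly in $n$. The assertion about natural reductivity is Lemma 7. $\blacksquare$

**Proof of Corollary C.** Take $\eta=\frac12$ in the proof of Theorem B, and put $c=\varepsilon/2$, $m=sk$ and $n=sk+l$. Then $n\ge1/\varepsilon$ and $k\le cn\le n/8$. So, if Case II occurs, we may choose $q\in[n/8,n/4]$ divisible by $k$. In both cases $(G_k)^s\subset G_p\times G_q$.

For a partition $\lfloor cs\rfloor=t_1+\dots+t_j$, take
$$\mathfrak k=\mathfrak g_{t_1k}\oplus\dots\oplus\mathfrak g_{t_jk}\subset\mathfrak g_r$$
in consecutive blocks. This algebra is semisimple, and its simple ideals have dimension at most $3(cn)^2\le(\varepsilon n)^2$. The group $(G_k)^s$ normalizes $\mathfrak k$ and $\mathfrak h$, so it lies in $\Gamma$. Hence $g_{\mathfrak k}$ is $G_n\times(G_k)^s$-invariant. The dimensions of the nontrivial irreducible $\mathfrak k$-summands of $V$ determine the partition, so different partitions give non-homothetic metrics. $\blacksquare$
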